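\documentclass{lmcs}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem,booktabs}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Tree}{\mathfrak{T}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lg}[1]{\mathsf{#1}}
\newcommand{\Qe}{\mathsf{Q}^{\mathrm{e}}}
\newcommand{\Qc}{\mathsf{Q}^{\mathrm{c}}}
\newcommand{\DCraig}{\mathrm{DCraig}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\eqdef}{\mathrel{\vcentcolon=}}

\title{The Existence of Interpolants in Product Modal Logics is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a logic lacks Craig interpolation, one would like to recognise, and to count, the pairs of formulas that still have interpolants. We show that neither can be done effectively in standard decidable modal logics. Interpolant existence is undecidable for $\Lg{K4}\times\Lg{S5}$, $\Lg{S4}\times\Lg{S5}$, $\Lg{K4.3}\times\Lg{S5}$ and, more generally, for the one-variable first-order modal logic of every class of transitive frames of unbounded depth, with constant or expanding domains. It follows that the density of Craig interpolants introduced by Kontchakov, Kuijer and Wolter is not computable, even for fixed modal depth and a fixed shared signature. Over partial orders, local tabularity is the exact boundary. We also prove undecidability for one-variable linear temporal logic, for the monadic intuitionistic logic $\Lg{MIPC}$, and for a finitely axiomatisable unimodal logic with the finite model property. For $\Lg{K}\times\Lg{S5}$, where interpolant existence is known to be decidable, we show that it is not elementary.
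\end{abstract}

\section{Introduction}

A Craig interpolant for an inconsistent pair of formulas $\varphi,\psi$ is a formula in their common variables that follows from $\varphi$ and contradicts $\psi$~\cite{Craig}. Many standard modal logics have inconsistent pairs without interpolants. First-order modal logics with constant domains and products of modal logics are classical examples~\cite{Fine,MarxAreces}.

Two lines of research describe what is left of interpolation in such logics. The first studies the \emph{interpolant existence problem}: given $\varphi$ and $\psi$, decide whether they have an interpolant~\cite{KWZsurvey}. The second, started by Kontchakov, Kuijer and Wolter~\cite{KKW}, studies the proportion $\DCraig^d_{n,m}$ of inconsistent pairs that have one, among pairs of modal depth at most $d$ with $n$ shared variables and $m$ further variables on each side. Their analysis of this density for growing $m$ covers locally tabular logics, and they ask how other standard logics behave, product logics in particular. Both lines lead to the same question:
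\begin{quote}
\emph{In a decidable modal logic, can one tell which pairs of formulas have interpolants?}
\end{quote}
The answer is positive in many cases, and Kurucz, Wolter and Zakharyaschev~\cite{KWZlinear} ask whether it is negative for any decidable propositional modal logic. We show that it is negative for some of the most familiar ones.

For a class $\Kc$ of Kripke frames, let $\Qe\Kc$ and $\Qc\Kc$ be the one-variable first-order modal logics of $\Kc$ with expanding and constant domains. These are propositional bimodal logics, and $\Qc\Kc$ is the product $L\times\Lg{S5}$ when $\Kc$ is the class of frames for $L$. Our main result, Theorem~\ref{thm:main}, states:
\begin{quote}
\emph{If $\Kc$ is any class of transitive frames of unbounded depth, then interpolant existence is undecidable in every logic between $\Qe\Lg{K4}$ and $\Qc\Kc$.}
\end{quote}
This applies to the products of $\Lg{S5}$ with $\Lg{K4}$, $\Lg{S4}$, $\Lg{K4.3}$ and $\Lg{S4.3}$, all of which are decidable~\cite[Chapters~5 and~6]{GKWZ}, and equally to those with $\Lg{GL}$ and $\Lg{Grz}$. The pairs used in the proof have modal depth $3$, and their second component is fixed.

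For the decidable logics in this range, it follows that the sequence $m\mapsto\DCraig^d_{n,m}$ is not computable once $d\geq3$ and $n$ is large enough. For the decidable logics $\Qe\Kc$ and $\Qc\Kc$ of partial orders we obtain a dichotomy: interpolant existence is decidable iff the densities are computable iff the logic is locally tabular. A standard simulation transfers undecidability to a decidable unimodal logic, answering the question of~\cite{KWZlinear} for extensions of $\Lg K$. The method also applies to temporal, intuitionistic and non-transitive logics; see Table~\ref{table:results}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
\textbf{logic} & \textbf{interpolant existence} & \\
\midrule
$\Lg{S5}\times\Lg{S5}$ & in \textsc{coN2ExpTime} & \cite{KWZfoml}\\
$\Lg{K}\times\Lg{S5}$ & decidable~\cite{KWZfoml}, \textsc{Tower}-hard & Theorem~\ref{thm:tower}\\
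$\Lg{K4}\times\Lg{S5}$, $\Lg{S4}\times\Lg{S5}$ & undecidable & Theorem~\ref{thm:main}\\
$\Lg{K4.3}\times\Lg{S5}$, $\Lg{S4.3}\times\Lg{S5}$ & undecidable & Theorem~\ref{thm:main}\\
a unimodal extension of $\Lg K$ & undecidable & Theorem~\ref{thm:unimodal}\\
$\Lg{LTL}\times\Lg{S5}$ & undecidable & Theorem~\ref{thm:ltl}\\
$\Lg{MIPC}$ & undecidable & Theorem~\ref{thm:mipc}\\
\bottomrule
\end{tabular}
\caption{Interpolant existence. Validity is decidable in all the logics listed.}
\label{table:results}
\end{table}

The proofs share one idea. A one-variable formula refers to one individual at a time. Using its non-shared variables as a store, $\psi$ can nevertheless say that all marked individuals behave in the same way at every world, while $\varphi$ prescribes different behaviours to them. An interpolant has no such store. In the presence of enough unmarked individuals, all it can do is compare the theories of the marked ones. Interpolant existence thus turns into a question about ordinary Kripke models: can several prescribed colourings of one model be modally equivalent? We call this a \emph{twin system}. On transitive frames, we require a colouring to be equivalent to slowed-down copies of itself. This forces the model to be layered, and lets us multiply and divide the number of a layer by $2$ and $3$, which is enough to simulate a Minsky machine.

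\subsection{Related work}

\paragraph{Deciding interpolant existence.}
The closest work is~\cite{KWZfoml}. It shows that interpolant existence is decidable for $\Lg{S5}\times\Lg{S5}$ and, by a non-elementary algorithm, for $\Lg K\times\Lg{S5}$, whereas the existence of \emph{uniform} interpolants is undecidable in both. Craig interpolant existence is also decidable for modal logics with nominals~\cite{AJMOW}, finitely axiomatisable extensions of $\Lg{K4.3}$~\cite{KWZlinear}, weak $\Lg{K4}$ and difference logic~\cite{KWZweak}, propositional $\Lg{LTL}$ (see~\cite{KWZsurvey}), and the guarded and two-variable fragments~\cite{JW}.

\paragraph{Undecidability.}
Wolter and Zakharyaschev~\cite{WZ} gave the first decidable fragments of first-order logic with undecidable interpolant existence: two-variable logics with equality and two equivalence relations, and the corresponding Boolean description logics. There, as in~\cite{JW}, one formula of a pair forces distinct points in a model of the other to be bisimilar. We use the same principle, but have neither equality nor binary predicates with which to implement it.

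\paragraph{Techniques.}
The machines of Section~\ref{sec:transitive} are Minsky's~\cite{Minsky}. Section~\ref{sec:mipc} computes by iterated substitution in formulas that describe points of a layered poset, as in the undecidable calculi of Shehtman and Chagrov; see~\cite[Chapter~16]{CZ}. Section~\ref{sec:K} uses zigzag products~\cite{MV} and a version of Stockmeyer's yardsticks~\cite{Stockmeyer}; non-elementary bounds for satisfiability in other products are proved in~\cite{GJL}.

\section{Preliminaries}

\emph{Formulas} are built from propositional variables with the Boolean connectives and two unary operators $\Box$ and $\forall$, whose duals are $\Diamond$ and $\exists$. A variable $p$ stands for an atom $p(x)$, and $\forall$ for $\forall x$; we never quantify over propositions. The \emph{depth} of a formula is the maximal nesting of the two operators, and a formula is \emph{quantifier-free} if it does not contain $\forall$. We put $\Box^{\le d}\chi\eqdef\bigwedge_{i=0}^d\Box^i\chi$, $\Box^+\chi\eqdef\chi\wedge\Box\chi$ and $\Diamond^+\chi\eqdef\chi\vee\Diamond\chi$. For tuples of formulas, $\vec\chi\leftrightarrow\vec\xi$ is the conjunction of the componentwise equivalences. We write $\chi^*$ for the result of replacing every variable $q$ in $\chi$ by $\exists q$.

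A \emph{model} $\M$ on a frame $\F=(W,R)$ assigns to each world $w$ a non-empty set $D_w$ of \emph{individuals}, with $D_w\subseteq D_v$ whenever $wRv$, and to each variable a set of pairs $(w,x)$ with $x\in D_w$. Formulas are evaluated at such pairs:
\begin{itemize}
\item $\M,w,x\models\Box\chi$ iff $\M,v,x\models\chi$ for all $v$ with $wRv$;
\item $\M,w,x\models\forall\chi$ iff $\M,w,y\models\chi$ for all $y\in D_w$.
\end{itemize}
The truth of $\chi^*$ at $(w,x)$ does not depend on $x$. The model has \emph{constant domain} if all $D_w$ coincide. By a \emph{Kripke model} we mean an ordinary one, without individuals. Over finitely many variables, there are only finitely many formulas of depth at most $k$, up to equivalence in all models.

For a class $\Kc$ of frames, $\Qe\Kc$ is the set of formulas true everywhere in all models on frames in $\Kc$, and $\Qc\Kc\supseteq\Qe\Kc$ is defined likewise from constant domain models. We write $\Qe\Lg K$ and $\Qe\Lg{K4}$ when $\Kc$ consists of all frames and of all transitive frames, respectively. A \emph{logic} is a set of formulas that contains the tautologies and is closed under modus ponens and substitution. It is \emph{locally tabular} if each finite set of variables admits only finitely many non-equivalent formulas.

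In a transitive frame, we write $u\le v$ if $u=v$ or $uRv$, and $u<v$ if $u\le v$ and $v\not\le u$. A class of transitive frames has \emph{unbounded depth} if its members contain arbitrarily long $<$-chains.

\begin{defi}[interpolant]
A pair $(\varphi,\psi)$ is \emph{inconsistent} in a logic $L$ if $\neg(\varphi\wedge\psi)\in L$. An \emph{interpolant} for it in $L$ is a formula $\theta$ whose variables occur in both $\varphi$ and $\psi$ and such that $\varphi\to\theta$ and $\psi\to\neg\theta$ belong to $L$.
\end{defi}

These are the usual interpolants for the implication $\varphi\to\neg\psi$.

\section{Twin Systems}\label{sec:twin}

Fix a tuple $\vec p=(p_1,\dots,p_h)$ of variables and put $\sigma\eqdef\{a,p_1,\dots,p_h\}$. The variable $a$ will mark individuals. Let $\rho$ be a finite set of variables outside $\sigma$, and $\vec q\,'$ an $h$-tuple of further variables.

\begin{defi}[twin system]
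A \emph{twin system} $T$ consists of a quantifier-free formula $\alpha$ over $\rho$ and a finite non-empty family $(\vec g_i)_{i\in I}$ of $h$-tuples of Boolean formulas over $\rho$. A \emph{$k$-solution} of $T$ is a Kripke model with a world $r$ such that $r\models\alpha$ and
\[
r\models\chi(\vec g_i)\leftrightarrow\chi(\vec g_j),\qquad\text{for all $i,j\in I$ and quantifier-free $\chi(\vec p)$ of depth $\le k$.}
\]
\end{defi}

We associate the following formulas with $T$:
\begin{align*}
\varphi^d_T &\ \eqdef\ \alpha^*\wedge\bigwedge_{i\in I}\exists\bigl(a\wedge\Box^{\le d}(\vec p\leftrightarrow\vec g_i^{\,*})\bigr),\\
\psi^d &\ \eqdef\ \forall\bigl(a\to\Box^{\le d}(\vec p\leftrightarrow\vec q\,'^{*})\bigr),\\
\theta_k &\ \eqdef\ \bigvee_\chi\bigl(\exists(a\wedge\chi)\wedge\exists(a\wedge\neg\chi)\bigr).
\end{align*}
Here $\chi$ ranges over representatives of the quantifier-free formulas over $\vec p$ of depth at most $k$. The variables shared by $\varphi^d_T$ and $\psi^d$ are exactly those in $\sigma$.

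\begin{lem}[separation]\label{lem:separation}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $T$ has no $k$-solution on a transitive frame, then $\theta_k$ is an interpolant for $(\varphi^1_T,\psi^1)$ in $\Qe\Lg{K4}$.
\item If $T$ has no $k$-solution, then $\theta_k$ is an interpolant for $(\varphi^k_T,\psi^k)$ in $\Qe\Lg K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=1$ in (1) and $d=k$ in (2). In both cases, $\Box^{\le d}$ covers all worlds reachable in at most $k$ steps. Let $\chi$ range as in $\theta_k$. If $\psi^d$ holds at a world $r$, then an individual satisfying $a$ at $r$ satisfies $\chi$ there iff $\chi(\vec q\,')^*$ holds at $r$. So $\theta_k$ is false at $r$.

Suppose that $\varphi^d_T$ holds at $r$, with witnesses $x_i$, $i\in I$. Define a Kripke model on the same frame by making $q\in\rho$ true at the worlds where $\exists q$ holds. Then $r\models\alpha$, and $\chi$ holds at $(r,x_i)$ iff $r\models\chi(\vec g_i)$. As this is not a $k$-solution, some $\chi$ distinguishes two of the witnesses, and $\theta_k$ holds at $r$.
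\end{proof}

For a converse, we must prevent the quantifiers of an interpolant from extracting any further information. A \emph{trace} on a frame $\F=(W,R)$ is a function from $W$ to the subsets of $\{p_1,\dots,p_h\}$. The \emph{full model} $\J$ on $\F$ has the set $J$ of all traces as its constant domain, and $p_j$ is true at $(w,x)$ iff $p_j\in x(w)$. Let $\tp^k(w,x)$ be the set of all formulas over $\vec p$ of depth at most $k$, with or without quantifiers, that are true at $(w,x)$ in $\J$.

\begin{lem}\label{lem:cone}
Let $f$ be an isomorphism from the subframe generated by $v$ onto the subframe generated by $v'=f(v)$. If $x'\circ f$ agrees with $x$ on the domain of $f$, then $\tp^k(v,x)=\tp^k(v',x')$. In particular, $\tp^k(v,x)$ depends only on the values of $x$ on the subframe generated by $v$.
\end{lem}

\begin{proof}
Relate $(u,y)$ to $(f(u),y')$ whenever $y'\circ f$ agrees with $y$ on the domain of $f$. Since $J$ contains all traces, this is a bisimulation for both $\Box$ and $\forall$.
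\end{proof}

In a Kripke model for $\rho$, the \emph{trace of $\vec g_i$} maps $w$ to the set of those $p_j$ for which the $j$th component of $\vec g_i$ is true at $w$. The \emph{cluster} of a world $r$ consists of $r$ and the worlds on $R$-cycles through $r$.

\begin{lem}[hiding]\label{lem:hiding}
Consider a Kripke model on $\F$ with $r\models\alpha$. Let $C$ be the cluster of $r$, and $x_i$ the trace of $\vec g_i$. Suppose that, for every $u\in C$, neither $x_i(u)$ nor
\[
\bigl\{\tp^k(v,x_i)\bigm| uRv,\ v\notin C\bigr\}
\]
depends on $i$. Then, for every $d$, the formulas $\varphi^d_T$ and $\psi^d$ are satisfied in constant domain models on $\F$ at points that agree on all $\sigma$-formulas of depth at most $k$. In particular, they have no interpolant of depth at most $k$ in $\Qc\{\F\}$.
\end{lem}

\begin{proof}
Fix $i_0\in I$. We define models $\M$ and $\N$ whose domain is the disjoint union of $J$ and $I$. In both, the individuals in $J$ interpret $\vec p$ as in $\J$, and $a$ is true exactly at the pairs $(r,i)$ with $i\in I$. In $\M$, each $i\in I$ interprets $\vec p$ according to $x_i$, and $q\in\rho$ is true at $(w,y)$ iff $w\models q$. In $\N$, each $i\in I$ interprets $\vec p$ according to $x_{i_0}$, and $q'_j$ is true at $(w,y)$ iff $p_j\in x_{i_0}(w)$. Then $\varphi^d_T$ holds at $r$ in $\M$, and $\psi^d$ holds at $r$ in $\N$.

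If $u\in C$, $uRv$ and $v\notin C$, then $r$ is not reachable from $v$, so $a$ is false throughout the subframe generated by $v$. There, the individuals in $I$ merely duplicate individuals in $J$. Hence, in either model, a $\sigma$-formula $\chi$ of depth at most $k$ holds at $(v,y)$ iff $\chi[\bot/a]\in\tp^k(v,x)$, where $x$ is the trace of $y$ in that model.

We show by induction on such $\chi$ that $\M,u,y\models\chi$ iff $\N,u,y\models\chi$, for all $u\in C$ and all $y$. For variables this holds because the $x_i$ agree on $C$. The Boolean connectives and $\forall$ are immediate. For $\Box$, use the induction hypothesis for the successors of $u$ in $C$, and the preceding paragraph together with the assumption on types for those outside $C$.
\end{proof}

\begin{exa}
Let $h=1$, $\alpha=\Diamond(q_1\wedge\neg q_2)$, $g_1=q_1$ and $g_2=q_2$. The pair $(\varphi^1_T,\psi^1)$ is inconsistent, as $\psi^1$ makes the two witnesses agree at every successor. Now take a root with two leaves and make $q_i$ true at the $i$th leaf only. Lemma~\ref{lem:hiding} applies for every $k$, so the pair has no interpolant in $\Lg{K4}\times\Lg{S5}$.
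\end{exa}

\section{Transitive Frames}\label{sec:transitive}

In this section, we prove the main result.

\begin{thm}\label{thm:main}
There are a formula $\psi$ and a computable sequence of formulas $\varphi_z$, $z\geq1$, all of depth at most $3$, and a $\Sigma^0_1$-complete set $Z$ such that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every pair $(\varphi_z,\psi)$ is inconsistent in $\Qe\Lg{K4}$.
\item If $z\in Z$, then $(\varphi_z,\psi)$ has an interpolant in $\Qe\Lg{K4}$.
\item If $z\notin Z$, then $(\varphi_z,\psi)$ has no interpolant in $\Qc\Kc$, for any class $\Kc$ of transitive frames of unbounded depth.
\end{enumerate}
Consequently, for any such $\Kc$, interpolant existence is undecidable in every logic $L$ with $\Qe\Lg{K4}\subseteq L\subseteq\Qc\Kc$.
\end{thm}

\subsection{Clocks and Levels}

Let $(W,R)$ be transitive. A \emph{clock} is a function $c\colon W\to\Z_N$ with $N\geq2$; equations between clock values and integers are read modulo $N$. The \emph{level} $\ell_c(w)\in\Nat\cup\{\infty\}$ is the supremum of the $n\geq0$ for which there is a chain
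\[
w\le v_n\le\dots\le v_1\qquad\text{with } c(v_i)=i \text{ for all } i.
\]
If $w\le v$, then $\ell_c(w)\geq\ell_c(v)$. The condition $\ell_c\geq n$ is expressed by a formula of depth $n$, since for $n\geq1$
\begin{equation}\label{eq:level}
(\ell_c\geq n)\ \leftrightarrow\ \Diamond^+\bigl((c=n)\wedge(\ell_c\geq n-1)\bigr).
\end{equation}
Call $w$ \emph{faulty} for $c$ if $\ell_c(w)$ is finite and $c(w)\neq\ell_c(w)$.

\begin{lem}\label{lem:upper}
Let $H\colon\{v\mid w\le v\}\to\Nat$ satisfy $c(v)=H(v)$ for all $v\geq w$, and $H(u)\geq H(v)$ whenever $w\le u\le v$. Then $\ell_c(w)\le H(w)$.
\end{lem}

\begin{proof}
For a chain as above, $0\le H(v_1)\le\dots\le H(v_n)\le H(w)$. The first $n$ inequalities are strict because $H(v_i)\equiv i\pmod N$.
\end{proof}

\begin{defi}[slowdown]
A \emph{slowdown} is a non-decreasing surjection $\lambda\colon\Nat\to\Nat$ such that $\lambda(n)\bmod3$ depends only on $n\bmod36$. For a clock $c\colon W\to\Z_{36}$, it determines the clock $\lambda c\colon W\to\Z_3$ that maps $w$ to $\lambda(c(w))\bmod3$.
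\end{defi}

From now on, $c$ takes values in $\Z_{36}$, and `level' and `faulty' refer to $c$ unless another clock is named.

\begin{lem}\label{lem:slow}
Let $\lambda$ be a slowdown and $n\in\Nat$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\ell_c(w)\geq n$, then $\ell_{\lambda c}(w)\geq\lambda(n)$.
\item If $\ell_c(w)=n$ and no $v\geq w$ is faulty, then $\ell_{\lambda c}(w)=\lambda(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) From a chain $w\le v_n\le\dots\le v_1$ for $c$, keep one $v_i$ with $\lambda(i)=m$ for each $m=1,\dots,\lambda(n)$. For (2), apply Lemma~\ref{lem:upper} to $\lambda c$ and $H=\lambda\circ\ell_c$.
\end{proof}

We use the finite set $\Lambda$ of the following functions:
\begin{align*}
\mu_b(n)&\ \eqdef\ \Bigl\lfloor \frac{n}{2b}\Bigr\rfloor+\Bigl\lceil \frac{n}{2b}\Bigr\rceil, && b\in\{1,2,3\},\\
\lambda_j(n)&\ \eqdef\ \bigl|\{\,i\mid 1\le i\le n,\ i\equiv j-1,\ j\text{ or }j+1 \!\!\pmod{36}\,\}\bigr|, && j\in\Z_{36}.
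\end{align*}
They are slowdowns, as they start at $0$, increase by at most $1$ at each step, and satisfy $\mu_b(n+36)=\mu_b(n)+36/b$ and $\lambda_j(n+36)=\lambda_j(n)+3$. The $\mu_b$ will do the arithmetic: $\mu_1$ is the identity, and $2bn$ is the only number that $\mu_b$ maps to $2n$. The $\lambda_j$ will detect faults. The map $\Z_{36}\to\Z_3$ induced by $\lambda_j$ has the fibres $\{j-1\}$, $\{j\}$ and the rest, and $\lambda_j(n)<n$ for all $n\geq4$.

\subsection{Encoding a Machine}

We use machines with a finite set $S$ of states, including $s_0$ and $s_{\mathrm{halt}}$, and one register holding a positive integer. Each state $s\neq s_{\mathrm{halt}}$ has one instruction of one of the following forms, with $b\in\{2,3\}$:
\begin{itemize}
\item $\mathsf{mul}(b,s')$: multiply the register by $b$ and go to $s'$;
\item $\mathsf{div}(b,s',s'')$: if $b$ divides the register, divide by $b$ and go to $s'$; otherwise go to $s''$.
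\end{itemize}
These machines simulate two-counter machines by storing counters $i,j$ as $2^i3^j$~\cite[Chapter~14]{Minsky}. We can therefore fix one for which the set $Z$ of those $z$ such that the run from $(s_0,z)$ reaches $s_{\mathrm{halt}}$ is $\Sigma^0_1$-complete.

For $z\geq1$, we define a twin system $T_z$ with index set $\Lambda$. The variables in $\rho$ describe, at each world $w$, a clock value $c(w)\in\Z_{36}$ and sets $P_\lambda(w)\subseteq S$, for $\lambda\in\Lambda$. We use one variable for each clock value and one for each pair $(\lambda,s)$, and write $P_b$ for $P_{\mu_b}$. The tuple $\vec g_\lambda$, of length $h=3+|S|$, describes in the same way the pair
\[
\bigl(\lambda c(w),\,P_\lambda(w)\bigr)\ \in\ \Z_3\times2^S.
\]
Evaluated at $r$, the formula $\alpha$ says that every $w\geq r$ has exactly one clock value, and that the worlds $w\geq r$ satisfy the following:
\begin{enumerate}[label=(a\arabic*)]
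\item no world of level at most $3$ is faulty;
\item some world $w$ of level $2z$ has $s_0\in P_1(w)$;
\item if $s$ has the instruction $\mathsf{mul}(b,s')$, $s\in P_b(w)$ and $2b\mid c(w)$, then $s'\in P_1(w)$;
\item if $s$ has the instruction $\mathsf{div}(b,s',s'')$ and $s\in P_1(w)$, then $s'\in P_b(w)$ if $2b\mid c(w)$, and $s''\in P_1(w)$ otherwise;
\item $s_{\mathrm{halt}}\notin P_1(w)$.
\end{enumerate}
Divisibility of $c(w)$ by $2b$ is well defined, since $2b\mid36$. To express (a1) and (a2), we add to $\rho$ a variable for each condition $\ell_c\geq n$ with $1\le n\le2z+2$, and add its defining equivalence~\eqref{eq:level}, prefixed by $\Box^+$, to $\alpha$. Then $\alpha$ has depth $2$.

Put $\varphi_z\eqdef\varphi^1_{T_z}$ and $\psi\eqdef\psi^1$. Both have depth $3$. On a transitive frame, $\varphi_z\wedge\psi$ implies that the tuples $\vec g_\lambda^{\,*}$ agree at every $w\geq r$. But (a2) provides a world with clock value $2$, and $\mu_1(2)=2$ while $\mu_2(2)=1$. This proves Theorem~\ref{thm:main}(1).

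\subsection{Halting Runs}

Consider a $k$-solution of $T_z$ on a transitive frame. We may assume that $r\le w$ for every world $w$. The statement that some world has $\lambda c$-level $m$ and given values of $\lambda c$ and $P_\lambda$ is of the form $\chi(\vec g_\lambda)$, where $\chi$ has depth $m+2$ and does not depend on $\lambda$. So, for all $\lambda,\lambda'\in\Lambda$:
\begin{enumerate}[label=(T)]
\item if $\ell_{\lambda c}(w)\le k-2$, then there is $w'$ with $\ell_{\lambda'c}(w')=\ell_{\lambda c}(w)$, $\lambda'c(w')=\lambda c(w)$ and $P_{\lambda'}(w')=P_\lambda(w)$.
\end{enumerate}
The formula $\alpha$ controls only the first four levels. The next lemma extends this control: a fault would be visible to one of the slowed-down clocks, and so would reappear at a smaller level.

\begin{lem}[no faults]\label{lem:nofault}
No world of level at most $k-2$ is faulty.
\end{lem}

\begin{proof}
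Suppose otherwise, and let $n\le k-2$ be the least level of a faulty world. By (a1), $n\geq4$. Choose a world $w$ of level $n$ with $c(w)=n+t$, where $t\in\{1,\dots,35\}$ is as small as possible. Then $t\geq2$, since for $t=1$ the world $w$ would extend a chain witnessing its own level.

Let $\lambda\eqdef\lambda_{n+t}$ and $m\eqdef\lambda(n)$, so that $m<n$. Among $i=n+1,\dots,n+t$, we have $\lambda(i)>\lambda(i-1)$ exactly for $i=n+t-1$ and $i=n+t$. Hence $\lambda c(w)=m+2$ and, for every world $v$,
\[
\lambda c(v)=m+1\quad\text{ iff }\quad c(v)=n+t-1.
\]

We claim that $\ell_{\lambda c}(w)=m$. By Lemma~\ref{lem:slow}(1), $\ell_{\lambda c}(w)\geq m$. If the inequality is strict, then there is $v\geq w$ with $\lambda c(v)=m+1$ and $\ell_{\lambda c}(v)\geq m+1$. As $c(v)=n+(t-1)$, the minimality of $t$ excludes $\ell_c(v)=n$. So $\ell_c(v)<n$, and no $u\geq v$ is faulty. But then Lemma~\ref{lem:slow}(2) gives $\ell_{\lambda c}(v)=\lambda(\ell_c(v))\le m$. This proves the claim.

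By (T), there is $w'$ with $\ell_{\mu_1c}(w')=m$ and $\mu_1c(w')=m+2$. By Lemma~\ref{lem:slow}(1), $\ell_c(w')\le m<n$. So no $u\geq w'$ is faulty, and Lemma~\ref{lem:slow}(2) gives $\ell_c(w')=m$. Thus $c(w')=m$ in $\Z_{36}$, contrary to $\mu_1c(w')=m+2$ in $\Z_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $z\in Z$, let $n_{\max}$ be the largest register value in the run from $(s_0,z)$, and put $k\eqdef2n_{\max}+2$. By Lemma~\ref{lem:separation}(1), it suffices to derive a contradiction from a $k$-solution as above.

Let $b\in\{1,2,3\}$ and $bn\le n_{\max}$. Then $\ell_{\mu_bc}(w)=2n$ iff $\ell_c(w)=2bn$. Indeed, either condition implies $\ell_c(w)\le2bn$, the first by Lemma~\ref{lem:slow}(1) and $\mu_b(2bn+1)=2n+1$. In that case $\ell_{\mu_bc}(w)=\mu_b(\ell_c(w))$, by Lemmas~\ref{lem:nofault} and~\ref{lem:slow}(2). Now (T) gives, for every state $s$,
\begin{equation}\label{eq:link}
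s\in P_1(w)\text{ for some $w$ of level $2n$}\quad\text{ iff }\quad s\in P_b(w)\text{ for some $w$ of level $2bn$}.
\end{equation}

Call a configuration $(s,n)$ \emph{present} if the left-hand side holds. By (a2), $(s_0,z)$ is present. Suppose that a configuration $(s,n)$ of the run is present, and recall that, up to level $2n_{\max}$, clock values agree with levels. If $s$ has the instruction $\mathsf{mul}(b,s')$, then \eqref{eq:link} and (a3) show that $(s',bn)$ is present. Suppose that it has the instruction $\mathsf{div}(b,s',s'')$. If $b\nmid n$, then $(s'',n)$ is present by (a4). If $b\mid n$, then (a4) gives a world $w$ of level $2n$ with $s'\in P_b(w)$, and $(s',n/b)$ is present by~\eqref{eq:link}. So the halting configuration is present, contrary to (a5).
\end{proof}

\subsection{Infinite Runs}\label{sec:infinite}

Suppose that $z\notin Z$. Let $P(2n)$ be the set of states $s$ such that $(s,n)$ occurs in the run from $(s_0,z)$, and let $P(2n+1)\eqdef\emptyset$. Put $F(i)\eqdef(i\bmod3,\,P(i))$, regarded as a subset of $\{p_1,\dots,p_h\}$. Any function $H\colon W\to\Nat$ defines a valuation by
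\begin{equation}\label{eq:valuation}
c(w)\eqdef H(w)\bmod36,\qquad P_\lambda(w)\eqdef P(\lambda(H(w))).
\end{equation}
This valuation satisfies (a3)--(a5), because $\mu_b(2bn)=2n$ and the run does not halt. The trace of $\vec g_\lambda$ is $F\circ\lambda\circ H$. It remains to choose a frame in $\Kc$ and a function $H$ for which these traces look alike. As nothing is known about $\Kc$ except that it has long chains, we use Ramsey's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Fix $k$. Let $t$ bound the number of sets of the form $\tp^k(v,x)$, over all frames. Put $m_i\eqdef2z\cdot36^i$ and $M\eqdef m_{t+1}$.

For a chain $\bar u=(u_{m+1}<u_m<\dots<u_1)$ in a transitive frame, define a trace and a set of types by
\[
x_{\bar u}(v)\eqdef F\bigl(|\{i\le m\mid v\le u_i\}|\bigr),\qquad
\Theta(\bar u)\eqdef\bigl\{\tp^k(v,x_{\bar u})\bigm| u_{m+1}<v\bigr\}.
\]
There are at most $2^t$ possible values of $\Theta$. Apply the finite Ramsey theorem, once for each $m\le M$, to a sufficiently long chain in a frame $\F\in\Kc$. We obtain a chain $w_{M+1}<\dots<w_1$ and sets $\Theta_0,\dots,\Theta_M$ such that $\Theta(\bar u)=\Theta_m$ for each of its subchains $\bar u$ with $m+1$ elements.

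We have $\Theta_m\subseteq\Theta_{m+1}$ for $m<M$. Indeed, the traces defined by $(w_{m+1},\dots,w_1)$ and $(w_{m+2},\dots,w_1)$ agree on $\{v\mid w_{m+1}<v\}$. This set is upward closed and contained in $\{v\mid w_{m+2}<v\}$, so Lemma~\ref{lem:cone} applies. Hence $\Theta_{m_i}=\Theta_{m_{i+1}}$ for some $i\le t$. Put $n\eqdef m_{i+1}$. Every $\lambda\in\Lambda$ satisfies $m_i\le\lambda(n)\le n$, and so
\begin{equation}\label{eq:stable}
\Theta_{\lambda(n)}=\Theta_n,\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

Let $r\eqdef w_{n+1}$. Put $H(v)\eqdef|\{j\le n\mid v\le w_j\}|$ if $r<v$, and $H(v)\eqdef0$ otherwise. Use the valuation~\eqref{eq:valuation}, and interpret the auxiliary variables according to~\eqref{eq:level}. If $r<v$, then $\ell_c(v)=H(v)$: the chain $v\le w_{H(v)}\le\dots\le w_1$ gives one inequality and Lemma~\ref{lem:upper} the other. The worlds in the cluster $C$ of $r$ have level at least $n>3$. Thus (a1) holds, $w_{2z}$ witnesses (a2), and $r\models\alpha$.

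We check the assumptions of Lemma~\ref{lem:hiding}. On $C$, the trace of each $\vec g_\lambda$ has the value $F(0)$. The successors outside $C$ of any $u\in C$ are the $v$ with $r<v$. For these $v$, we have $v\le w_j$ iff $j\le H(v)$, whence
\[
\lambda(H(v))=\bigl|\{j\le n\mid v\le w_j,\ \lambda(j)>\lambda(j-1)\}\bigr|.
\]
So on these worlds the trace of $\vec g_\lambda$ agrees with $x_{\bar u}$, where $\bar u$ consists of $r$ and the $\lambda(n)$ worlds $w_j$ with $j\le n$ and $\lambda(j)>\lambda(j-1)$. By Lemma~\ref{lem:cone}, the set of its types there is $\Theta_{\lambda(n)}$, which by~\eqref{eq:stable} does not depend on $\lambda$. Hence $(\varphi_z,\psi)$ has no interpolant of depth at most $k$ in $\Qc\Kc$, and $k$ was arbitrary.
\end{proof}

\section{Density of Craig Interpolants and Other Consequences}

We recall the density defined in~\cite{KKW}. Take pairwise disjoint sets $\sigma,\rho,\rho'$ of variables with $|\sigma|=n$ and $|\rho|=|\rho'|=m$. Consider the pairs of formulas of depth at most $d$ over $\sigma\cup\rho$ and $\sigma\cup\rho'$, respectively, up to equivalence in $L$. Then $\DCraig^d_{n,m}$ is the proportion of the inconsistent pairs that have an interpolant over $\sigma$.

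\begin{thm}\label{thm:density}
There is a number $n_0$ with the following property. If $L$ is a decidable logic as in Theorem~\ref{thm:main}, $d\geq3$ and $n\geq n_0$, then the sequence $m\mapsto\DCraig^d_{n,m}$ is not computable.
\end{thm}

\begin{proof}
Let $n_0=4+|S|$ be the number of variables shared by $\varphi_z$ and $\psi$. Enlarging $\sigma$ by fresh variables does not affect the existence of an interpolant for $(\varphi_z,\psi)$, as they can be replaced by $\top$. Given $z$, choose $m$ large enough to accommodate the remaining variables of the pair. Since $L$ is decidable, we can compute representatives of the finitely many inconsistent pairs of depth at most $d$. If we could compute $\DCraig^d_{n,m}$, we would know how many of them have interpolants. We could then test all $\sigma$-formulas in turn until that many pairs had received one, and see whether $(\varphi_z,\psi)$ is equivalent to one of them. This would decide $Z$.
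\end{proof}

For strict or non-strict partial orders, the assumption of unbounded depth is exactly what is needed.

\begin{thm}[dichotomy]\label{thm:dichotomy}
Let $\Kc$ be a non-empty class of transitive antisymmetric frames, and let $L\in\{\Qe\Kc,\Qc\Kc\}$ be decidable. The following are equivalent\textup{:}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Kc$ has bounded depth\textup{;}
\item $L$ is locally tabular\textup{;}
\item interpolant existence in $L$ is decidable\textup{;}
\item $\DCraig^d_{n,m}$ is a computable function of $d$, $n$ and $m$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Fix finitely many variables, and call the set of formulas over them that are true at $(w,x)$ its theory. Let $\pi(w,x)$ record the variables true at $(w,x)$ and the set of theories of the pairs $(v,x)$ with $w<v$. By antisymmetry and induction on formulas, the theory of $(w,x)$ is determined by $\pi(w,x)$, the set $\{\pi(w,y)\mid y\in D_w\}$, and whether $wRw$. Induction on the length of the longest $<$-chain starting at $w$ now shows that only finitely many theories occur in models on $\Kc$.

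$(2)\Rightarrow(3)$ Close the shared variables under the connectives until no new formula appears up to equivalence, and test the finitely many candidates. The implication $(3)\Rightarrow(4)$ is clear, and $(4)\Rightarrow(1)$ follows from Theorem~\ref{thm:density}.
\end{proof}

A single modal operator suffices for undecidability.

\begin{thm}\label{thm:unimodal}
There is a finitely axiomatisable normal unimodal logic that has the finite model property, and so is decidable, but in which interpolant existence is undecidable.
\end{thm}

\begin{proof}
We use Thomason's simulation~\cite{Thomason}. It turns a bimodal frame $(X,R_1,R_2)$ into a frame consisting of a white copy of $(X,R_1)$, a black copy of $(X,R_2)$, and one dead end seen by the white points only; the two copies of each point see each other. The white and black points are defined by $\mathsf w\eqdef\Diamond\Box\bot$ and $\mathsf b\eqdef\neg\mathsf w\wedge\Diamond\top$. A bimodal formula $\chi$ is expressed at white points by the formula $\chi^s$ obtained by reading $\Box$ as $\Box(\mathsf w\to\cdot)$ and $\forall$ as $\Box(\mathsf b\to\Box(\mathsf b\to\Box(\mathsf w\to\cdot)))$. For a normal bimodal logic $L$, let $L^s$ be the logic of the simulations of its general frames. Kracht and Wolter~\cite{KW} show that $L^s$ inherits finite axiomatisability and the finite model property from $L$. The logic $L=\Lg{S4}\times\Lg{S5}$ has both~\cite{GS,GKWZ}.

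If $\theta$ is an interpolant for $(\varphi_z,\psi)$ in $L$, then $\theta^s$ is one for $(\mathsf w\wedge\varphi_z^s,\ \mathsf w\wedge\psi^s)$ in $L^s$. If $z\notin Z$, then, for every $k$, Section~\ref{sec:infinite} gives pointed models of $\varphi_z$ and $\psi$, based on frames for $L$, that agree on the $\sigma$-formulas of depth at most $k$. They are therefore $k$-bisimilar over $\sigma$. So are their simulations, with all variables false outside the white copy: a step within a copy is answered as in the original models, and any other step is answered by a step of the same kind. Hence the translated pair has an interpolant in $L^s$ iff $z\in Z$.
\end{proof}

We note three further consequences of Theorem~\ref{thm:main}. First, in the decidable logics it covers, no computable function bounds the depth of interpolants, when they exist, in terms of the input. Second, explicit definability is undecidable. Indeed, as $(\varphi_z,\psi)$ is inconsistent, its interpolants are the $\sigma$-formulas $\theta$ with $(\varphi_z\vee\psi)\to(\varphi_z\leftrightarrow\theta)\in L$. Third, it does not help to allow interpolants from the \emph{monodic} fragment without equality~\cite{HWZ}, which has any number of individual variables but applies modal operators only to formulas with at most one free variable. Over unary predicates, pushing quantifiers inwards turns every monodic sentence into a one-variable sentence.

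\section{Case Study: Linear Temporal Logic}

We now work on the frame $(\Nat,<)$ and add the strict until operator: $\chi\Until\xi$ holds at $(t,x)$ if $\xi$ holds at $(t',x)$ for some $t'>t$ and $\chi$ holds at $(t'',x)$ whenever $t<t''<t'$. It defines $\Box$ and `next', and it counts towards depth. With constant domains, this is the decidable logic $\Lg{LTL}\times\Lg{S5}$~\cite{HWZ,GKWZ}. Theorem~\ref{thm:main} does not apply, because interpolants may use the new operator.

\begin{thm}\label{thm:ltl}
Interpolant existence is undecidable in one-variable linear temporal logic, with constant or expanding domains.
\end{thm}

\begin{proof}
We modify $T_z$ by counting levels from time $0$. Keep only the tuples for $\mu_1$, $\mu_2$ and $\mu_3$. Replace (a1) by the conditions $c(0)=0$ and $c(t+1)\in\{c(t),c(t)+1\}$ for all $t$. Let the level of $t$ now be the number $H(t)$ of changes of $c$ up to time $t$, and read (a2) accordingly. Then $c(t)=H(t)$, and $\mu_bc$ changes exactly $\mu_b(H(t))$ times up to $t$. Nested untils express that a given state occurs at some time up to which a clock has changed exactly $m$ times. So the modified $\alpha$ is a temporal formula, and \eqref{eq:link} holds in every $k$-solution on $(\Nat,<)$ with $r=0$, provided that $k$ is large compared with $n$.

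If $z\in Z$, the induction following~\eqref{eq:link} shows that there is no such $k$-solution for large $k$. The proof of Lemma~\ref{lem:separation}(1), with $\chi$ ranging over quantifier-free temporal formulas, gives an interpolant over expanding domains.

Let $z\notin Z$ and fix $k$. Use the valuation~\eqref{eq:valuation} with $H(t)=\lfloor t/B\rfloor$, for some $B\geq 1$. It satisfies $\alpha$, and each of the three traces is a word
\[
F(0)^{n_0}F(1)^{n_1}F(2)^{n_2}\cdots\qquad\text{with all } n_i\geq B.
\]
For $B\geq2^j$, any two such words satisfy the same first-order sentences of quantifier rank $j$, by the Ehrenfeucht--Fra\"\i ss\'e game on ordered sums~\cite[Chapter~6]{Rosenstein}. So, for large $B$, the traces satisfy the same quantifier-free temporal formulas of depth at most $k$ at time $0$. In the full model $\J$, every infinite word is the future of some individual at every time. Hence every formula $\forall\chi$ over $\vec p$ is true everywhere or false everywhere in $\J$, and can be replaced by $\top$ or $\bot$. It follows that $\tp^k(0,x)$ is the same for the three traces $x$.

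Define $\M$ and $\N$ as in Lemma~\ref{lem:hiding}, with $r=0$. In a formula evaluated at time $0$, every $a$ in the scope of $\Until$ can be replaced by $\bot$. A $\sigma$-formula of depth at most $k$ then becomes one built from $a$ and formulas over $\vec p$ of depth at most $k$, using the Boolean connectives and $\forall$. So it has the same value at $(0,y)$ in $\M$ and $\N$, for each $y$, and is not an interpolant over constant domains.
\end{proof}

\section{Case Study: Monadic Intuitionistic Logic}\label{sec:mipc}

In this section, formulas are built with $\bot,\wedge,\vee,\to,\forall$ and $\exists$. Models are based on partial orders, and a variable true at $(w,x)$ is true at $(v,x)$ for all $v\geq w$. The clauses for $\to$ and $\forall$ range over all $v\geq w$, and the other clauses are local. The valid formulas form $\Lg{MIPC}$, the one-variable fragment of intuitionistic predicate logic, which is decidable~\cite{Bull,Ono}. An interpolant for $\varphi\to\psi$ is a formula $\theta$ in the shared variables such that $\varphi\to\theta$ and $\theta\to\psi$ are in the logic.

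\begin{thm}\label{thm:mipc}
Interpolant existence is undecidable in $\Lg{MIPC}$, and in every extension of $\Lg{MIPC}$ that is valid in all constant domain models.
\end{thm}

Persistent variables cannot describe clocks, so we encode words as substitutions instead. For a tuple $\vec x$ of formulas indexed by $\Z_5$ and a letter $b\in\{1,2\}$, define the tuple $\vec x\cdot b$ by
\[
(\vec x\cdot b)_i\ \eqdef\ \Bigl(\bigwedge_{j\notin\{i,i+b\}}x_j\Bigr)\to(x_i\vee x_{i+b}).
\]
Extend this to words by $\vec x\cdot\varepsilon\eqdef\vec x$ and $\vec x\cdot ub\eqdef(\vec x\cdot u)\cdot b$.

\begin{lem}\label{lem:free}
There is a rooted intuitionistic Kripke model $U$ for five variables $\vec x$ whose root refutes $\vec x\cdot u\leftrightarrow\vec x\cdot v$ for all distinct $u,v\in\{1,2\}^*$.
\end{lem}

\begin{proof}
It suffices to refute each equivalence in some model, and to add a root below the disjoint union of these models. By symmetry, assume that $v$ is not a prefix of $u=b_1\dots b_l$. Take the points $(t,i)$ with $0\le t\le l$ and $i\in\Z_5$, where the immediate successors of $(t,i)$, for $t\geq1$, are $(t-1,i)$ and $(t-1,i+b_t)$. Make $x_i$ false exactly at the points $\le(0,i)$.

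Suppose that each component $y_i$ of a tuple $\vec y$ is false exactly at the points $\le(t,i)$. Then $(\vec y\cdot b)_i$ is false at $w$ iff some $w'\geq w$ sees exactly the points $(t,i)$ and $(t,i+b)$ of layer $t$. Points in layers $0,\dots,t$ see at most one point of layer $t$, and those in layers $t+2,\dots,l$ see at least three. Moreover, the ten sets $\{i,i+b\}$ are distinct. So the only such $w'$ is $(t+1,i)$ if $t<l$ and $b=b_{t+1}$, and there is none otherwise.

By induction, $(\vec x\cdot u)_0$ is false at $(l,0)$. On the other hand, for the shortest prefix $v'$ of $v$ that is not a prefix of $u$, all components of $\vec x\cdot v'$ are true everywhere. The same then holds for $\vec x\cdot v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mipc}]
We reduce Post's correspondence problem~\cite{Post}. Let $(u_1,v_1),\dots,(u_n,v_n)$ be pairs of words over $\{1,2\}$. For a finite sequence $\pi$ of indices, let $u_\pi$ and $v_\pi$ be the corresponding concatenations. A solution is a non-empty $\pi$ with $u_\pi=v_\pi$.

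The shared variables are $a$ and $\vec p=(e,f,\vec x,\vec y)$, where $\vec x$ and $\vec y$ are $5$-tuples. The other variables are $q$, the tuple $\vec q\,'$, and disjoint copies $\vec g_i=(e_i,f_i,\vec x_i,\vec y_i)$ of $\vec p$, for $0\le i\le n$. Put
\[
\chi_{u,v}(\vec p)\ \eqdef\ \bigl(e\wedge(\vec x\cdot u\leftrightarrow\vec y\cdot v)\bigr)\to f.
\]
Let $\alpha$ be the conjunction of $\chi_{\varepsilon,\varepsilon}(\vec g_0)\to q$ and, for $1\le i\le n$, of $\chi_{u_i,v_i}(\vec g_0)$ and
\begin{equation}\label{eq:subst}
e_0\ \to\ e_i\wedge(f_i\leftrightarrow f_0)\wedge(\vec x_i\leftrightarrow\vec x_0\cdot u_i)\wedge(\vec y_i\leftrightarrow\vec y_0\cdot v_i).
\end{equation}
Individuals are now marked by the failure of $a$. Define
\begin{align*}
\varphi&\ \eqdef\ \forall\bigl(a\vee(\vec p\leftrightarrow\vec q\,'^{*})\bigr),\\
\psi&\ \eqdef\ \Bigl(\alpha^*\wedge\bigwedge_{i=0}^n\exists\bigl((a\to q^*)\wedge(\vec p\leftrightarrow\vec g_i^{\,*})\bigr)\Bigr)\to q^*.
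\end{align*}

\smallskip\noindent\emph{Suppose that there is a solution $\pi$.} Let $X$ be the set of the formulas $\chi_{u_{\pi'},v_{\pi'}}$ for the non-empty suffixes $\pi'$ of $\pi$. We show that
\[
\theta\ \eqdef\ \bigwedge_{\chi\in X}\forall\bigl(\chi\to(a\vee\forall(a\vee\chi))\bigr)
\]
is an interpolant in $\Lg{MIPC}$. Let $\varphi$ hold at $w$, and let some individual satisfy $\chi$ but not $a$ at $w$. Then $\chi(\vec q\,')^*$ holds at $w$, and so at every $w'\geq w$. Hence every individual refuting $a$ at such a $w'$ satisfies $\chi$ there. Thus $\varphi\to\theta$ is valid.

Suppose that $\theta$ and the antecedent of $\psi$ hold at $w$, but $q^*$ does not. The $n+1$ witnesses then refute $a$ at $w$, and so by $\theta$ they satisfy the same members of $X$. Consider the Kripke model in which each non-shared variable is read as its starred version. In it, $w\models\alpha$, $w\not\models q$, and $w\models\chi(\vec g_0)$ implies $w\models\chi(\vec g_i)$ for all $\chi\in X$ and all $i$. By~\eqref{eq:subst}, $w\models\chi_{u,v}(\vec g_i)$ implies $w\models\chi_{u_iu,v_iv}(\vec g_0)$. Starting from the conjunct of $\alpha$ for the last index of $\pi$, we obtain $w\models\chi_{u_\pi,v_\pi}(\vec g_0)$. As $u_\pi=v_\pi$, this implies $w\models\chi_{\varepsilon,\varepsilon}(\vec g_0)$, and so $w\models q$, a contradiction. Thus $\theta\to\psi$ is valid.

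\smallskip\noindent\emph{Suppose that there is no solution.} Take $U$ from Lemma~\ref{lem:free}. For each sequence $\pi$, possibly empty, let $U_\pi$ be the following valuation of $\vec p$ on the frame of $U$: $e$ is true everywhere, $f$ is false exactly at the root, and $\vec x$ and $\vec y$ have the values that $\vec x\cdot u_\pi$ and $\vec x\cdot v_\pi$ have in $U$. Let $U_\bot$ make all of $\vec p$ false everywhere. Form a poset with a root $r$ below disjoint copies $A_\pi$, $B_\pi$ (for all $\pi$) and $E$ of the frame of $U$. Interpret the tuples as follows, where $1\le i\le n$:
\[
\begin{array}{c|ccc}
 & A_\pi & B_\pi & E\\\hline
\vec g_0 & U_\pi & U_\bot & U_\bot\\
\vec g_i & U_{\pi i} & U_\pi & U_\bot
\end{array}
\]
All variables are false at $r$, and $q$ is true at all other worlds. Then $r\models\alpha$. Indeed, \eqref{eq:subst} holds by construction; $\chi_{u_i,v_i}(\vec g_0)$ holds because $u_{\pi i}\neq v_{\pi i}$ for all $\pi$; and $\chi_{\varepsilon,\varepsilon}(\vec g_0)$ fails at the root of $A_\varepsilon$, hence at $r$. Note that each of $\vec g_0,\dots,\vec g_n$ displays the same set of valuations on the copies, namely $U_\bot$ and all the $U_\pi$.

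We proceed as in Lemma~\ref{lem:hiding}. The constant domain consists of all persistent traces and of new individuals $0,\dots,n$, and $a$ is false exactly at the pairs $(r,i)$. In $\M$, every new individual has the trace of $\vec g_0$, and $\vec q\,'$ copies $\vec g_0$. In $\N$, the individual $i$ has the trace of $\vec g_i$, and the variables of $\alpha$ are interpreted as above, for all individuals alike. Then $\varphi$ is true at $r$ in $\M$, and $\psi$ is false at $r$ in $\N$.

By the argument of Lemma~\ref{lem:cone}, the $\sigma$-formulas that an individual satisfies throughout a copy depend only on the valuation it displays on that copy. So, for each individual $y$, the $\sigma$-formulas true at $(v,y)$ for all $v>r$ are the same in $\M$ and $\N$. By induction, the same $\sigma$-formulas are true at $(r,y)$ in both models: the preceding sentence deals with $\to$, and, as the domain is constant, $\forall\chi$ holds at $r$ iff all individuals satisfy $\chi$ at $r$. Hence there is no interpolant.
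\end{proof}

\section{The Logic $\Lg K\times\Lg{S5}$}\label{sec:K}

Interpolant existence in $\Lg K\times\Lg{S5}$ is decidable in non-elementary time, while validity is \textsc{coNExpTime}-complete; see~\cite{KWZfoml}. We show that this gap is unavoidable. Let $\Tree$ be the intransitive tree in which every node has countably infinitely many children. The class \textsc{Tower} consists of the problems decidable in time bounded by a tower of exponentials of elementary height; hardness is under elementary reductions~\cite{Schmitz}.

\begin{thm}\label{thm:tower}
Interpolant existence is \textsc{Tower}-hard, and hence not elementary, in every logic between $\Qe\Lg K$ and $\Qc\{\Tree\}$, and in particular in $\Lg K\times\Lg{S5}$.
\end{thm}

We first show that twin systems provide an additional, temporal, dimension. Let $\gamma(\vec u,\vec u^+)$ be a quantifier-free formula, where $\vec u^+$ is a disjoint copy of the tuple $\vec u$ of variables.

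\begin{defi}[flow]
A \emph{flow} for $\gamma$ is a frame with a root and valuations $V_t$ of $\vec u$, for $t\in\Z$, such that, for every $t$, the formula $\gamma$ is true at the root when $\vec u$ is interpreted by $V_t$ and $\vec u^+$ by $V_{t+1}$. A variable \emph{holds at time $t$} if it is true at the root under $V_t$.
\end{defi}

\begin{lem}\label{lem:flow}
Let $u_0$ be a variable in $\vec u$, and let $\gamma$ have depth $d$. Let $T$ be the twin system with $\alpha=\Diamond u_0\wedge\Box\gamma$ and the two tuples $\vec u$ and $\vec u^+$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\gamma$ has no flow in which $u_0$ holds at time $0$, then $(\varphi_T^{d+1},\psi^{d+1})$ has an interpolant in $\Qe\Lg K$.
\item If $\gamma$ has such a flow on $\Tree$, then this pair has no interpolant in $\Qc\{\Tree\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:separation}(2), it suffices to turn a $(d+1)$-solution into a flow. Call a sequence $\bar v=(v_t)_{t\in\Z}$ of its worlds \emph{$j$-linked} if, for all $t$ and all quantifier-free $\chi$ of depth at most $j$, we have $v_t\models\chi(\vec u^+)$ iff $v_{t+1}\models\chi(\vec u)$. The two tuples realise the same types of depth $d$ at the successors of $r$. So a successor $v_0$ satisfying $u_0$ extends, in both directions, to a $d$-linked sequence $\bar v^0$ of successors of $r$. Similarly, if $\bar v$ is $j$-linked and $j\geq1$, then any successor of any $v_t$ is the $t$th member of a $(j-1)$-linked sequence $\bar v'$ with $v_iRv'_i$ for all $i$.

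Take as worlds the pairs $(j,\bar v)$ with $0\le j\le d$ and $\bar v$ being $j$-linked, and let $(j,\bar v)$ see $(j-1,\bar v')$ if $v_iRv'_i$ for all $i$. Let $V_t$ give $\vec u$ at $(j,\bar v)$ its values at $v_t$. Then $V_{t+1}$ gives it the values of $\vec u^+$ at $v_t$. By induction on $j$, under $(V_t,V_{t+1})$ the world $(j,\bar v)$ satisfies the same formulas of depth at most $j$ as $v_t$. So $(d,\bar v^0)$ is the root of the required flow.

(2) Index the children of the root of $\Tree$ by $\Z$. Interpret $(\vec u,\vec u^+)$ on the $t$th subtree by $(V_t,V_{t+1})$, and make all variables false at the root. Then $\alpha$ holds at the root. The trace of $\vec u^+$ on the $t$th subtree is a copy of the trace of $\vec u$ on the next subtree. By Lemma~\ref{lem:cone}, Lemma~\ref{lem:hiding} applies for every $k$.
\end{proof}

A \emph{timer of length $\Delta\geq1$} is a formula $\gamma$ with two distinguished variables, $\mathit{start}$ and $\mathit{stop}$, such that
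\begin{enumerate}[label=(t\arabic*)]
\item in every flow, if $\mathit{start}$ holds at time $t$, then $\mathit{stop}$ holds at time $t+\Delta$;
\item in some flow on $\Tree$, $\mathit{start}$ holds at time $0$ and $\mathit{stop}$ holds only at time $\Delta$.
\end{enumerate}
For example, $\mathit{start}\to\mathit{stop}^+$ is a timer of length $1$.

Let $\Sigma$ be a finite alphabet with two special letters $\sqcup$ and $\triangleright$, and let $\delta\colon\Sigma^3\to\Sigma\setminus\{\sqcup,\triangleright\}$. The \emph{$\Delta$-run} of $\delta$ is the sequence $x\colon\Z\to\Sigma$ with $x(t)=\sqcup$ for $t<0$, $x(0)=\triangleright$, and
\[
x(t+1)=\delta\bigl(x(t),\,x(t-\Delta),\,x(t+1-\Delta)\bigr),\qquad\text{for } t\geq0.
\]
For a timer $\gamma$, take fresh variables $x_b$, $o_b$ and $m_b$, for $b\in\Sigma$. Let $\gamma[\delta]$ be the conjunction of $\Box\gamma$, a formula saying that exactly one $x_b$ and exactly one $o_b$ is true, and the formulas
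\begin{gather}
x_b\to\Diamond(\mathit{start}\wedge m_b),\qquad \Box(m_b\to m_b^+),\qquad \Diamond(\mathit{stop}\wedge m_b)\to o_b,\label{eq:delay}\\
x_\sqcup\to x_\sqcup^+\vee x_\triangleright^+,\qquad x_{b_1}\wedge o_{b_2}\wedge o^+_{b_3}\to x^+_{\delta(b_1,b_2,b_3)},\label{eq:step}
\end{gather}
for all $b,b_1,b_2,b_3\in\Sigma$ with $b_1\neq\sqcup$. In a flow for $\gamma[\delta]$, the $x_b$ and the $o_b$ describe sequences $x,o\colon\Z\to\Sigma$.

\begin{lem}\label{lem:run}
Let $\gamma$ be a timer of length $\Delta$. In every flow for $\gamma[\delta]$ with $x(0)=\triangleright$, the sequence $x$ is the $\Delta$-run of $\delta$. Moreover, there is such a flow on $\Tree$.
\end{lem}

\begin{proof}
Every successor of the root is the root of a flow for $\gamma$. So \eqref{eq:delay} and (t1) give $o(t+\Delta)=x(t)$ for all $t$. By~\eqref{eq:step}, only $\sqcup$ can precede $\sqcup$ or $\triangleright$, and $x$ obeys the recurrence from time $0$ on.

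Conversely, let $x$ be the $\Delta$-run and put $o(t)\eqdef x(t-\Delta)$. Index the children of the root of $\Tree$ by $\Z$. Give the $t$th subtree the flow from (t2), shifted to start at time $t$. At the $t$th child, make $m_{x(t)}$ true at all times and the other $m_b$ false. This is a flow for $\gamma[\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Write a $\Delta$-run from time $0$ on in rows of length $\Delta+1$. Each letter after the first is a function of the preceding letter, the letter above it, and the letter following the one above it. So $\delta$ can recognise the first row, propagate a mark down the first column, and carry finitely much information along a row. In this way it can simulate any deterministic Turing machine on $\Delta$ cells, one step per row, with $\delta$ independent of $\Delta$.

In particular, there is a fixed $\delta_0$ that increments a $\Delta$-digit binary counter in each row, writes a letter $\#$ when the counter overflows, and writes a dummy letter from then on. By Lemma~\ref{lem:run}, if $\gamma$ is a timer of length $\Delta$, then $\gamma[\delta_0]$ is a timer of length at least $2^\Delta$, with $x_\triangleright$ as $\mathit{start}$ and $x_\#$ as $\mathit{stop}$. Iterating, we obtain in time polynomial in $n$ a timer $\gamma_n$ whose length is at least a tower of $n$ twos.

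Given an instance of a problem in \textsc{Tower}, we can compute in elementary time a number $n$ and a deterministic machine that decides the instance from the empty tape, in space bounded by a tower of $n$ twos. Let $\delta$ simulate this machine and write $\#$ iff it accepts. By Lemma~\ref{lem:run}, the formula $\gamma_n[\delta]\wedge\neg x_\#$ has no flow with $x_\triangleright$ at time $0$ if the machine accepts, and has one on $\Tree$ otherwise. By Lemma~\ref{lem:flow}, the associated pair has an interpolant iff the machine accepts.
\end{proof}

\section{Conclusion}

We have shown that, once a modal logic of transitive frames of unbounded depth is given a single individual variable, the pairs of formulas with interpolants cannot be recognised effectively, nor counted when the logic is decidable. The following questions remain.
\begin{enumerate}
\item Theorem~\ref{thm:density} concerns the values of $\DCraig^d_{n,m}$ and says nothing about their limit. Does $\DCraig^d_{n,m}$ tend to $1$ as $m\to\infty$ for $\Lg{S4}\times\Lg{S5}$? This part of the question in~\cite{KKW} is still open.
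\item The logic of Theorem~\ref{thm:unimodal} is not transitive. Is there a decidable, finitely axiomatisable extension of $\Lg{K4}$ or $\Lg{GL}$ in which interpolant existence is undecidable?
\item Theorem~\ref{thm:dichotomy} excludes proper clusters, and must do so because of $\Lg{S5}\times\Lg{S5}$. What happens for preorders of bounded depth with clusters of unbounded size, starting with depth~$2$?
\item The proof of Theorem~\ref{thm:ltl} relies on marks at time $0$ being invisible later. Does the result extend to temporal logic with past operators?
\end{enumerate}

\begin{thebibliography}{GKWZ03}

\bibitem[AJM+23]{AJMOW}
A.~Artale, J.~C. Jung, A.~Mazzullo, A.~Ozaki, and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions.
\emph{ACM Trans. Comput. Log.}, 24(4), 2023.

\bibitem[Bul66]{Bull}
R.~A. Bull.
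MIPC as the formalisation of an intuitionist concept of modality.
\emph{J. Symb. Log.}, 31(4):609--616, 1966.

\bibitem[Cra57]{Craig}
W.~Craig.
Three uses of the Herbrand--Gentzen theorem in relating model theory and proof theory.
\emph{J. Symb. Log.}, 22(3):269--285, 1957.

\bibitem[CZ97]{CZ}
A.~Chagrov and M.~Zakharyaschev.
\emph{Modal Logic}.
Oxford University Press, 1997.

\bibitem[Fin79]{Fine}
K.~Fine.
Failures of the interpolation lemma in quantified modal logic.
\emph{J. Symb. Log.}, 44(2):201--206, 1979.

\bibitem[GJL15]{GJL}
S.~G\"oller, J.~C. Jung, and M.~Lohrey.
The complexity of decomposing modal and first-order theories.
\emph{ACM Trans. Comput. Log.}, 16(1), 2015.

\bibitem[GKWZ03]{GKWZ}
D.~Gabbay, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
\emph{Many-Dimensional Modal Logics: Theory and Applications}.
Elsevier, 2003.

\bibitem[GS98]{GS}
D.~Gabbay and V.~Shehtman.
Products of modal logics, part 1.
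\emph{Log. J. IGPL}, 6(1):73--146, 1998.

\bibitem[HWZ00]{HWZ}
I.~Hodkinson, F.~Wolter, and M.~Zakharyaschev.
Decidable fragments of first-order temporal logics.
\emph{Ann. Pure Appl. Log.}, 106:85--134, 2000.

\bibitem[JW21]{JW}
J.~C. Jung and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in the guarded and two-variable fragments.
In \emph{Proc. LICS}, 2021.

\bibitem[KKW26]{KKW}
R.~Kontchakov, L.~Kuijer, and F.~Wolter.
The density of interpolants in modal logic: First results.
arXiv:2611.26091, 2026.

\bibitem[KW99]{KW}
M.~Kracht and F.~Wolter.
Normal monomodal logics can simulate all others.
\emph{J. Symb. Log.}, 64(1):99--138, 1999.

\bibitem[KWZ23]{KWZlinear}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
A non-uniform view of Craig interpolation in modal logics with linear frames.
arXiv:2312.05929, 2023.

\bibitem[KWZ24]{KWZweak}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
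The interpolant existence problem for weak K4 and difference logic.
arXiv:2403.11255, 2024.

\bibitem[KWZ25a]{KWZfoml}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
Deciding the existence of interpolants and definitions in first-order modal logic.
\emph{Log. Methods Comput. Sci.}, 21(4:6), 2025.

\bibitem[KWZ25b]{KWZsurvey}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
From interpolating formulas to separating languages and back again.
arXiv:2508.12805, 2025.

\bibitem[MA98]{MarxAreces}
M.~Marx and C.~Areces.
Failure of interpolation in combined modal logics.
\emph{Notre Dame J. Formal Log.}, 39(2):253--273, 1998.

\bibitem[Min67]{Minsky}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[MV97]{MV}
M.~Marx and Y.~Venema.
\emph{Multi-Dimensional Modal Logic}.
Kluwer, 1997.

\bibitem[Ono77]{Ono}
H.~Ono.
On some intuitionistic modal logics.
\emph{Publ. Res. Inst. Math. Sci.}, 13:687--722, 1977.

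\bibitem[Pos46]{Post}
E.~Post.
A variant of a recursively unsolvable problem.
\emph{Bull. Amer. Math. Soc.}, 52:264--268, 1946.

\bibitem[Ros82]{Rosenstein}
J.~Rosenstein.
\emph{Linear Orderings}.
Academic Press, 1982.

\bibitem[Sch16]{Schmitz}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Trans. Comput. Theory}, 8(1), 2016.

\bibitem[Sto74]{Stockmeyer}
L.~Stockmeyer.
\emph{The Complexity of Decision Problems in Automata Theory and Logic}.
PhD thesis, MIT, 1974.

\bibitem[Tho74]{Thomason}
S.~K. Thomason.
Reduction of tense logic to modal logic.~I.
\emph{J. Symb. Log.}, 39(3):549--551, 1974.

\bibitem[WZ24]{WZ}
F.~Wolter and M.~Zakharyaschev.
Interpolant existence is undecidable for two-variable first-order logic with two equivalence relations.
arXiv:2404.02683, 2024.

\end{thebibliography}
\end{document}
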